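\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gp}{\Gamma_p}
\newcommand{\Ca}{\mathcal C}
\DeclareMathOperator{\Res}{Res}

\title{The evaluation of all $\F_p$-Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{$\F_p$-Selberg integral} is the coefficient mod $p$ of a monomial
$x_1^{l_1p-1}\cdots x_n^{l_np-1}$ in Selberg's integrand. Varchenko evaluated these numbers for $n=2$
and asked for their values, and for the relations among them, for every $n$. We solve both problems.
The generating polynomial of the integrals vanishes unless the parameters satisfy one linear equation
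and the $\mathfrak{sl}_2$ fusion rules. When they do, it is a Read--Rezayi polynomial times Selberg's
product with $\Gamma$ replaced by the $p$-adic Gamma function. The polynomial is identified by its zeros.
The constant comes from a Morris identity with shifted parameters, in which the multiples of $p$
assemble into a product of smaller Morris identities.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an integer $n\ge1$, and write $\Delta(x)=\prod_{i<j}(x_i-x_j)$.
For nonnegative integers $a,b,c$ put
$$\Phi=\Delta(x)^{2c}\prod_{i=1}^n x_i^a(1-x_i)^b .$$
Given positive integers $l_1,\dots,l_n$, the \emph{$\F_p$-Selberg integral} $S(l_1,\dots,l_n)\in\F_p$
is the coefficient of $x_1^{l_1p-1}\cdots x_n^{l_np-1}$ in $\Phi$. We collect the integrals in the
symmetric polynomial
$$G=\sum_{l_1,\dots,l_n\ge1}S(l_1,\dots,l_n)\,y_1^{l_1-1}\cdots y_n^{l_n-1}\in\F_p[y_1,\dots,y_n].$$
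Adding $p$ to $a$, $b$ or $c$ multiplies $G$ by $\prod y_i$, $\prod(1-y_i)$ or $\Delta(y)^2$, and for
$c=0$ the variables separate. We therefore lose nothing by assuming from now on that
$$0\le a,b<p,\qquad 0<c<p .$$

Taking such a coefficient annihilates partial derivatives, so each tuple $(l_1,\dots,l_n)$ behaves like
a cycle of integration. Schechtman and Varchenko used these cycles in \cite{SV} to construct polynomial
solutions of the Knizhnik--Zamolodchikov equations mod $p$. Over the reals one has Selberg's formula
(see \cite{AAR,FW})
$$\int_{0<x_1<\dots<x_n<1}\Phi\,dx=\prod_{j=0}^{n-1}\frac{\Gamma(c+jc)}{\Gamma(c)}\,
\frac{\Gamma(a+1+jc)\,\Gamma(b+1+jc)}{\Gamma(a+b+2+(n-1+j)c)} ,$$
and an analog for character sums was established by Anderson and Evans \cite{And,Ev}.
We will need the same product formed with Morita's function $\Gp$, namely the $p$-adic unit
\begin{equation}\label{eq:K}
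K_n(a,b,c)=\prod_{j=0}^{n-1}\frac{\Gp(c+jc)}{\Gp(c)}\,
\frac{\Gp(a+1+jc)\,\Gp(b+1+jc)}{\Gp(a+b+2+(n-1+j)c)} .
\end{equation}

Rim\'anyi and Varchenko \cite[Theorem 4.1]{RV} evaluated $S(1,\dots,1)$ in a range of parameters where
$G$ is constant. Varchenko \cite{V} treated every cycle for $n=2$, case by case. He found that
several integrals can be nonzero at once, and that they then satisfy one of
\begin{equation}\label{eq:Vrel}
S(1,1)=-2S(1,2),\qquad S(2,2)=-2S(1,2),\qquad S(2,2)=-2S(1,3).
\end{equation}
In the introduction to \cite{V} he asks for the evaluation of all the integrals for arbitrary $n$,
for all relations between them, and for a proof of the first two relations in \eqref{eq:Vrel} that does
not evaluate their terms. We answer all three questions.

The answer is phrased in terms of a few integers. Define $d$ and $D\ge-1$ by
\begin{equation}\label{eq:D}
a+b+d+2(n-1)c=pD+2(p-1),\qquad 0\le d<p .
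\end{equation}
The number $d$ plays the role of an exponent at infinity. With $(a_1,a_2,a_3)=(a,b,d)$ set
$$u_i=\#\{0\le j<n:\ a_i+jc<p\},\qquad k=\min\left(n,\lfloor p/c\rfloor\right).$$
A \emph{type} is a vector $e\in\{0,1\}^3$ with $e_1+e_2+e_3\equiv D \bmod 2$. Each of the four types has a
size $N_e=1+(D-e_1-e_2-e_3)/2$ and a multiplicity $m_e$, given by
\begin{equation}\label{eq:table}
\begin{array}{l|l}
D\text{ even},\ \ h=n-Dk/2 & D\text{ odd},\ \ h=(D+1)k/2-n\\ \hline
m_{000}=h & m_{111}=h\\
m_{011}=u_1-h & m_{100}=k-u_1-h\\
m_{101}=u_2-h & m_{010}=k-u_2-h\\
m_{110}=u_3-h & m_{001}=k-u_3-h .
\end{array}
\end{equation}

\begin{defn}
The triple $(a,b,c)$ is \emph{admissible} if $D\ge0$, all four $m_e$ are nonnegative, and
\begin{equation}\label{eq:tight}
2n=u_1+u_2+u_3+(D-1)k .
\end{equation}
\end{defn}

Given \eqref{eq:tight}, the inequalities $m_e\ge0$ are the level $k$ fusion rules of $\mathfrak{sl}_2$,
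for the weights $k-u_i$ if $D$ is even and for the weights $u_i$ if $D$ is odd.
Equation \eqref{eq:tight} also gives
\begin{equation}\label{eq:sums}
\sum_e m_e=k,\qquad \sum_{e:\,e_i=0}m_e=u_i\quad(i=1,2,3),\qquad \sum_e m_eN_e=n .
\end{equation}
For an admissible triple let $e^1,\dots,e^k$ be a list in which each type $e$ occurs $m_e$ times,
put $n_\nu=N_{e^\nu}$, and define
\begin{equation}\label{eq:Psi}
\Psi=\sum_{(B_1,\dots,B_k)}\ \prod_{\nu=1}^k\Big(\Delta(y_{B_\nu})^2\prod_{i\in B_\nu}y_i^{e^\nu_1}(1-y_i)^{e^\nu_2}\Big)
\in\Z[y_1,\dots,y_n].
\end{equation}
The sum is over ordered partitions of $\{1,\dots,n\}$ into blocks with $|B_\nu|=n_\nu$, and
$y_B=(y_i)_{i\in B}$. This is a quantum Hall wave function of Read and Rezayi \cite{RR} with quasi-holes at
$0,1,\infty$, in the form given by Cappelli, Georgiev and Todorov \cite{CGT}.

\begin{theorem}\label{thm:main}
For every $n\ge1$ we have, in $\F_p[y_1,\dots,y_n]$,
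$$G=\begin{cases}K_n(a,b,c)\,\Psi&\text{if $(a,b,c)$ is admissible,}\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

\noindent
Thus for admissible parameters all the integrals are explicit integer multiples of one unit, and the
linear relations among them are exactly those among the coefficients of $\Psi$ mod $p$.
The polynomial $\Psi$ depends only on $D,k,u_1,u_2,u_3$. The range of \cite{RV} has $D=0$, where
$\Psi=n!$. The relations \eqref{eq:Vrel} come from $\Psi=2-y_1-y_2$, $y_1+y_2-2y_1y_2$ and $(y_1-y_2)^2$.

For an example in higher dimension take $p=5$, $n=4$ and $a=b=c=2$. Then $d$, $D$, $k$ and the $u_i$
all equal $2$, and $K_4(2,2,2)\equiv4 \bmod 5$, so
$$G=3\left[(y_1-y_2)^2(y_3-y_4)^2+(y_1-y_3)^2(y_2-y_4)^2+(y_1-y_4)^2(y_2-y_3)^2\right].$$

Here is the idea of the proof. The zeros of $\Phi$ force $G$ to vanish when too many variables
collide with one another or with $0$, $1$ or $\infty$. By \eqref{eq:D}, the degree of $G$ is never larger
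than the least degree compatible with these zeros, so $G$ is determined up to a scalar.
To compute the scalar we shift $a$ and $b$ by multiples of $p$, apply Morris' identity and rewrite the
factorials using $\Gp$. This argument covers everything except $c=1$, $n\ge p$, which we treat with
Hankel determinants.

One of the coefficients of $\Psi$ is a product of factorials. This lets us decide exactly when some
integral is nonzero.

\begin{theorem}\label{thm:nonzero}
\begin{itemize}
\item[1)] Suppose $(a,b,c)$ is admissible. Let $\lambda_1,\dots,\lambda_n$ be the first $n$ terms of the
nondecreasing sequence in which each of $0,2,4,\dots$ occurs $u_1$ times and each of $1,3,5,\dots$ occurs
$k-u_1$ times. If $M_s=\#\{i:\lambda_i=s\}$, then
$$S(\lambda_1+1,\dots,\lambda_n+1)=K_n(a,b,c)\prod_s M_s!\,.$$
\item[2)] We have $G\ne0$ if and only if $(a,b,c)$ is admissible and is not $(0,0,1)$.
\item[3)] If $c\ge2$ and $n\ge p$, then $G=0$.
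\end{itemize}
\end{theorem}

Section \ref{s:prelim} collects facts about $\Gp$ and the Cartier operator and locates the zeros of $G$.
In \S\ref{s:cluster} we show, for $c\ge2$ or $n<p$, that these zeros determine $G$ up to a scalar.
This yields the relations without evaluating any integral. The scalar is found in \S\ref{s:morris}.
Section \ref{s:hankel} handles $c=1$ and proves Theorem \ref{thm:nonzero}.
The two classical identities we quote are stated in the appendix.

\section{The $p$-adic Gamma function and the Cartier operator}\label{s:prelim}

\subsection{Preliminaries}
Morita's function \cite{Mor} is the continuous map $\Gp:\Z_p\to\Z_p^\times$ whose value at a positive
integer $m$ is $(-1)^m\prod_{0<j<m,\ p\nmid j}j$. It satisfies $\Gp(x+p)\equiv\Gp(x)\bmod p$, and its
reflection formula (see \cite[\S2]{LR}) reads, for $t\in\Z$,
\begin{equation}\label{eq:refl}
\Gp(1+t)\,\Gp(-t)=(-1)^{1+t+\lfloor t/p\rfloor}.
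\end{equation}
For an integer $t$ put $[t]=t!$ if $t\ge0$, and $[t]=(-1)^{t+1}/(-1-t)!$ if $t<0$.

\begin{lemma}\label{lem:bracket}
Let $t\in\Z$ and $q=\lfloor t/p\rfloor$. Then
$$[t]=(-1)^{t+1}\,\Gp(t+1)\,[q]\cdot\begin{cases}p^{q}&\text{if }t\ge0,\\ p^{q+1}&\text{if }t<0.\end{cases}$$
\end{lemma}
\begin{proof}
For $t\ge0$ separate the multiples of $p$ in $t!$. For $t<0$ apply this to $-1-t$, note that
$\lfloor(-1-t)/p\rfloor=-1-q$, and use \eqref{eq:refl}.
\end{proof}

The \emph{Cartier operator} $\Ca$ is the linear map on Laurent polynomials over $\F_p$ that sends
$\prod x_i^{l_ip-1}$ to $\prod y_i^{l_i-1}$ for $l_i\in\Z$, and all other monomials to $0$.
So $G=\Ca(\Phi)$. Write $\Res$ for the coefficient of the monomial with all exponents equal to $-1$.
For $f,g$ with coefficients in $\F_p$ one checks on monomials that
\begin{equation}\label{eq:cartier}
\Ca(f^pg)=f(y)\,\Ca(g),\qquad \Res\Ca(g)=\Res g,
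\end{equation}
and that $\Ca(g)(x_1^p,\dots,x_n^p)=(-1)^n\partial_1^{p-1}\cdots\partial_n^{p-1}g$.
The last formula shows that $\Ca$ commutes with replacing every variable by one minus itself.
Hence the substitution $y_i\mapsto1-y_i$ turns $G$ into the polynomial attached to $(b,a,c)$.

\subsection{The zeros of $G$}
Keep $k,u_1,u_2,u_3$ fixed. Let $V(n,D)$ be the space of symmetric $F\in\F_p[y_1,\dots,y_n]$ of degree at
most $D$ in each variable such that
\begin{itemize}
\item[(i)] $F$ vanishes when $k+1$ variables are set equal;
\item[(ii)] $F$ vanishes when $u_1+1$ variables are set to $0$, and when $u_2+1$ are set to $1$;
\item[(iii)] no monomial of $F$ has $u_3+1$ exponents equal to $D$.
\end{itemize}
A condition involving more than $n$ variables is empty.

\begin{lemma}\label{lem:inV}
We have $G\in V(n,D)$. If $(a,b,c)$ is admissible, then also $\Psi\in V(n,D)$.
\end{lemma}
\begin{proof}
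The degree of $\Phi$ in each variable is $M=pD+2(p-1)-d<p(D+2)-1$, which gives the bound on the degree of $G$.

If $k<n$, then $(k+1)c>p$. The factor $\Delta(x_1,\dots,x_{k+1})^{2c}$ of $\Phi$ is a form of degree
$k(k+1)c>k(p-1)$ in the $k$ differences $x_i-x_{k+1}$, so it lies in the ideal generated by their $p$th
powers. Now (i) follows from \eqref{eq:cartier}.

If $u=u_1<n$, then $a+uc\ge p$. Every monomial of $\Phi$ has total degree at least
$(u+1)(a+uc)\ge(u+1)p$ in any $u+1$ of the variables, so these exponents cannot all be $p-1$.
This gives the first half of (ii), and $y_i\mapsto1-y_i$ gives the second.

If $u=u_3<n$, then $d+uc\ge p$. The total degree of $\Phi$ in any $u+1$ variables is
$(u+1)(M-uc)<(u+1)(pD+p-1)$, which gives (iii).

Each summand of \eqref{eq:Psi} satisfies (i), since among $k+1$ variables two share a block.
Among $u_i+1$ variables, either two share a block or one lies in a block with $e_i=1$, by
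\eqref{eq:sums}. This gives (ii). It also gives (iii), because a variable in a block of type $e$ has
degree $D-e_3$, and two variables of one block cannot attain this degree in the same monomial.
\end{proof}

\section{Clustering polynomials and the relations}\label{s:cluster}

We show that $V(n,D)$ has dimension at most one. Equation \eqref{eq:D} gives a lower bound for $n$, and
restriction to a diagonal gives a matching upper bound. The use of such restrictions to study
polynomials satisfying (i) goes back to Feigin and Stoyanovsky \cite{FS}.

Put $a_4=c-1$ and $u_4=k$. The integers
$$r_i=p-1-a_i-(u_i-1)c\qquad(1\le i\le4)$$
are nonnegative, and $r_4=p-kc$. Substituting them in \eqref{eq:D} gives
\begin{equation}\label{eq:key}
c\,\big(2n-u_1-u_2-u_3-(D-1)k\big)=r_1+r_2+r_3+(D-1)r_4+1-c .
\end{equation}
If $D\ge1$ the right side exceeds $-c$, and so
\begin{equation}\label{eq:lower}
2n\ge u_1+u_2+u_3+(D-1)k .
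\end{equation}

\begin{prop}\label{prop:one}
Suppose $c\ge2$ or $n<p$. If $V(n,D)\ne0$, then $V(n,D)$ has dimension one and $(a,b,c)$ is admissible.
\end{prop}
\begin{proof}
Clearly $D\ge0$. If $D=0$, a nonzero constant satisfies (i)--(iii) only when $k=u_1=u_2=u_3=n$, and then
the triple is admissible.

For $D\ge1$ we prove that the dimension is one, that \eqref{eq:tight} holds and that all $m_e\ge0$.
We use only \eqref{eq:lower} and the inequality $\min(k+1,n)<p$, which follows from the hypothesis.
Both persist under $(n,D)\mapsto(n-k,D-2)$ with $k$ and the $u_i$ fixed, so we may induct on $D$.

Let $F\in V(n,D)$ be nonzero, and let $r\ge1$ be maximal such that
$$F_r=F(t,\dots,t,y_{r+1},\dots,y_n)\ne0 .$$
By (i) we have $r\le k$. Suppose $r<n$. Differentiating $F_{r+1}=0$ with respect to $t$ and using
symmetry, we see that $(r+1)\,\partial F/\partial y_{r+1}$ vanishes at $y_1=\dots=y_{r+1}=t$.
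As $r+1<p$, it follows that $(y_j-t)^2$ divides $F_r$ for every $j>r$.

Put $v_i=\min(r,u_i)$. By (ii), no monomial of $F$ has more than $u_1$ exponents equal to $0$, so
$t^{r-v_1}$ divides $F_r$. In the same way $(1-t)^{r-v_2}$ divides $F_r$. By (iii) the degree of $F_r$ in
$t$ is at most $rD-(r-v_3)$. Comparing degrees in $t$ we obtain
$$2n\le v_1+v_2+v_3+(D-1)r .$$
By \eqref{eq:lower} this is an equality and \eqref{eq:tight} holds. Moreover $u_i\le r$ for $i=1,2,3$, and
$r=k$ if $D\ge2$. Since the degrees match,
\begin{equation}\label{eq:restrict}
F_r=t^{r-u_1}(1-t)^{r-u_2}\prod_{j>r}(y_j-t)^2\cdot F'(y_{r+1},\dots,y_n)
\end{equation}
with $F'$ independent of $t$. If $D=1$, this forces $r=n$. So $r$ is always the same for all nonzero $F$,
and $F\mapsto F'$ is an injective linear map.

If $D=1$, then $F'$ is a constant and $u_i\le n\le k$, which says that all $m_e\ge0$.
If $D\ge2$, then \eqref{eq:restrict} shows that $F'\in V(n-k,D-2)$. Indeed, (i) and (ii) follow by
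specializing the $y_j$, and (iii) by taking the coefficient of the top power of $u_3+1$ of them.
For $D=2$ the polynomial $F'$ is a nonzero constant in $h=n-k$ variables, so $0\le h\le u_i$ as required.
For $D\ge3$ we finish by induction, since $h$ is the same for $(n,D)$ and $(n-k,D-2)$.
\end{proof}

Under the hypothesis of the proposition, $G$ therefore vanishes for inadmissible triples, while for
admissible ones $G$ and $\Psi$ are linearly dependent. Taking $n=2$ proves the relations
\eqref{eq:Vrel} without computing either side.

\begin{cor}\label{cor:small}
If $(a,b,c)$ is admissible and $c\ge2$, then $n<p$.
\end{cor}
\begin{proof}
Here $r_4=p-kc\ge1$, so \eqref{eq:tight} and \eqref{eq:key} give $D\le c$. Each block has size at most
$1+D/2\le c$. Hence $n\le kc<p$.
\end{proof}

\section{Morris' identity and the proof of Theorem \ref{thm:main} for $c\ge2$ or $n<p$}\label{s:morris}

We now apply one linear functional to both $G$ and $\Psi$. On $G$ it gives a single Morris constant
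term, and on $\Psi$ a product of $k$ of them. To compare the two we use a technique of Long and
Ramakrishna \cite[\S2]{LR}: write the exact evaluation as a $\Gp$-quotient and account separately for the
multiples of $p$. We begin by locating those multiples.

\subsection{The multiples of $p$}
Put $e_4=0$ for every type $e$.

\begin{lemma}\label{lem:blocks}
Let $D\ge0$, let $e^1,\dots,e^k$ be any types, of sizes $n_1,\dots,n_k$, and let $n=\sum n_\nu$.
Fix $i\in\{1,2,3,4\}$ and let $u$ be the number of $\nu$ with $e_i^\nu=0$. Then, as multisets,
$$\{e_i^\nu+s:\ 1\le\nu\le k,\ 0\le s<n_\nu\}=\{\lfloor (j+k-u)/k\rfloor:\ 0\le j<n\}.$$
The elements are at most $(D+1)/2$, and at most $D/2$ if $i=4$.
\end{lemma}
\begin{proof}
A block of type $e$ contributes the integers from $e_i$ to $(D+2e_i-e_1-e_2-e_3)/2$. This gives the
bounds. As $e$ runs over the four types, the upper limit takes only two consecutive values.
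So the left side consists of the first $n$ terms of the nondecreasing sequence in which $0$ occurs $u$
times and each positive integer occurs $k$ times. The same is true of the right side.
\end{proof}

\begin{lemma}\label{lem:floors}
If $(a,b,c)$ is admissible and $1\le i\le4$, then, as multisets,
$$\{\lfloor(a_i+jc)/p\rfloor:\ 0\le j<n\}=\{e_i^\nu+s:\ 1\le\nu\le k,\ 0\le s<n_\nu\}.$$
\end{lemma}
\begin{proof}
Let $0\le j<n$ and $q=\lfloor(j+k-u_i)/k\rfloor$. By Lemma \ref{lem:blocks} it suffices to show that
$qp\le a_i+jc<(q+1)p$. From $j\le u_i-1+qk$ we get $a_i+jc\le p-1+qkc<(q+1)p$.
The lower bound is trivial for $q=0$. For $q\ge1$, the inequality $j\ge u_i+(q-1)k$ gives
$$a_i+jc\ge qp+(c-1)-r_i-(q-1)r_4 .$$
By \eqref{eq:tight} and \eqref{eq:key} we have $c-1=r_1+r_2+r_3+(D-1)r_4$. The bounds in
Lemma \ref{lem:blocks} give $q\le D$, and $q\le D-1$ if $i=4$. Hence $r_i+(q-1)r_4\le c-1$.
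\end{proof}

\subsection{A $\Gp$-quotient and the value of the constant}
Let $R_n$ be the normalized residue defined in \eqref{eq:R}. Put
$$N=\lceil D/2\rceil,\qquad \alpha=-1-N,\qquad \beta=2N-D\in\{0,1\}.$$

\begin{prop}\label{prop:split}
If $(a,b,c)$ is admissible, then
$$R_n(a+p\alpha,\,b+p\beta,\,c)=K_n(a+p\alpha,\,b+p\beta,\,c)\prod_{\nu=1}^kR_{n_\nu}(\alpha+e_1^\nu,\,\beta+e_2^\nu,\,1).$$
\end{prop}
\begin{proof}
Write $q_{ij}=\lfloor(a_i+jc)/p\rfloor$. The parameter called $d'$ in \eqref{eq:morris} equals $d+p\alpha$
on the left, and $\alpha+e_3^\nu$ in the $\nu$th factor on the right. All elements of the multisets in
Lemma \ref{lem:floors} are at most $N$, so \eqref{eq:morris} applies to every residue in the statement.

Apply Lemma \ref{lem:bracket} to each bracket in the evaluation of the left side. The $\Gp$-values give
$K_n(a+p\alpha,b+p\beta,c)$. The signs multiply to $(-1)^{\sum_j(2j-n+1)c}=1$. What remains is
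\begin{equation}\label{eq:rest}
p^{\,v}\prod_{j=0}^{n-1}\frac{[q_{4j}]\,[\alpha+q_{1j}]\,[\beta+q_{2j}]}{[-1-\alpha-q_{3j}]},
\qquad v=\sum_{j=0}^{n-1}\big(q_{1j}+q_{2j}+q_{3j}+q_{4j}-D\big),
\end{equation}
where we used $2\alpha+\beta+2=-D$. By Lemma \ref{lem:floors},
$$v=\sum_{\nu}n_\nu\big(e^\nu_1+e^\nu_2+e^\nu_3+2(n_\nu-1)-D\big)=0,$$
and the product in \eqref{eq:rest} can be regrouped as
\begin{equation}\label{eq:regroup}
\prod_{\nu=1}^k\ \prod_{s=0}^{n_\nu-1}
\frac{[s]\,[\alpha+e_1^\nu+s]\,[\beta+e_2^\nu+s]}{[-1-\alpha-e_3^\nu-s]} .
\end{equation}
By \eqref{eq:morris} with $c=1$, the inner product is $R_{n_\nu}(\alpha+e_1^\nu,\beta+e_2^\nu,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $c\ge2$ or $n<p$]
By Lemma \ref{lem:inV} and Proposition \ref{prop:one} we may assume that the triple is admissible.
Then $n<p$ by Corollary \ref{cor:small}, and $G$ and $\Psi$ are linearly dependent. Put
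$$L(F)=\Res\Big(F\prod_{i=1}^n y_i^\alpha(1-y_i)^\beta\Big).$$
The sum \eqref{eq:Psi} has $n!/\prod n_\nu!$ terms, and $L$ factors over the blocks of each term.
Together with \eqref{eq:cartier} this gives, in $\F_p$,
$$L(\Psi)=n!\prod_\nu R_{n_\nu}(\alpha+e_1^\nu,\beta+e_2^\nu,1),\qquad L(G)=n!\,R_n(a+p\alpha,b+p\beta,c).$$
Since $\Gp$ is periodic mod $p$, Proposition \ref{prop:split} shows that $L(G)=K_n(a,b,c)L(\Psi)$.

It remains to see that $L(\Psi)\ne0$. From \eqref{eq:D} we have $p(D+1)\le2n(p-1)+1$, so $D\le2n-2$ and
$N+1\le n<p$. Every factorial in \eqref{eq:regroup} has argument at most $N+1$. Thus \eqref{eq:regroup}
and $n!$ are $p$-adic units.
\end{proof}

\section{The case $c=1$ and the proof of Theorem \ref{thm:nonzero}}\label{s:hankel}

When $c=1$ and $n\ge p$, the proof of Proposition \ref{prop:one} breaks down at $r+1=p$.
In this case $G$ and $\Psi$ are polarizations of determinants, and we prove an identity between the
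determinants themselves. We regard them as polynomials in their last variable, find all their roots, and
compute the leading coefficients by induction.

\subsection{A Hankel determinant}
Let $\mu_0,\mu_1,\dots$ be indeterminates over $\F_p$, and let $\mu$ be the linear map $y^s\mapsto\mu_s$.
In this subsection $\Ca$ acts on polynomials in one variable and is extended linearly over any field of scalars.
Put $w=x^a(1-x)^b$, $w_e=y^{e_1}(1-y)^{e_2}$ and
$$T_n=\det\big(\mu\,\Ca(x^{i+j}w)\big)_{0\le i,j<n},\qquad H_e(N)=\det\big(\mu(y^{i+j}w_e)\big)_{0\le i,j<N}.$$
Empty determinants equal $1$. Each $H_e(N)$ is nonzero, because the linear forms $\mu(y^sw_e)$, $s\ge0$, are
independent. We abbreviate $K_n(a,b,1)$ to $K_n$.

\begin{prop}\label{prop:hankel}
Let $n,D\ge0$ and $0\le d\le p$ satisfy $a+b+d+2n=p(D+2)$. Define $m_e$ by \eqref{eq:table} with $k=p$ and
$(u_1,u_2,u_3)=(p-a,p-b,p-d)$. If all $m_e\ge0$, then
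$$T_n=K_n\prod_eH_e(N_e)^{m_e}.$$
Otherwise $T_n=0$.
\end{prop}
\begin{proof}
With these values \eqref{eq:tight} and \eqref{eq:sums} hold. Write $u=u_3$ and $n'=n-u$.
The matrix of $T_n$ involves only $\mu_0,\dots,\mu_D$. Its $(i,j)$ entry involves $\mu_D$ only if
$i+j\ge2n-1-u$, and in case of equality the coefficient of $\mu_D$ is $(-1)^b$.
So $T_n$ has degree at most $\min(u,n)$ in $\mu_D$, and if $u\le n$ the coefficient of $\mu_D^u$ is
\begin{equation}\label{eq:lead}
(-1)^{\binom u2+ub}\,T_{n'} .
\end{equation}

Suppose first that $D=0$. The condition $m_e\ge0$ for all $e$ then says that $n\le u_i$ for $i=1,2,3$.
If $n>u_1$, then $\Ca(x^{u_1}x^jw)$ is a constant divisible by $y$ for each $j<n$. So $x^{u_1}$ is in the
kernel of the matrix and $T_n=0$. If $n>u_2$ the same holds for $(1-x)^{u_2}$.
If $n>u_3$, then $T_n$ is a multiple of $\mu_0^n$ of degree less than $n$, so it vanishes.
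The case $n=0$ is trivial. In the remaining case $(a,b,1)$ is admissible, and \eqref{eq:heine} and
Proposition \ref{prop:split} give $T_n=R_n(a-p,b,1)\mu_0^n=K_n\mu_0^n$, as claimed.

Now let $D\ge1$, and work in $E[\mu_D]$, where $E=\F_p(\mu_0,\dots,\mu_{D-1})$. There are two types with
$e_3=0$. Their sizes are positive and their multiplicities add up to $u$. For each of them $H_e(N_e)$ is
linear in $\mu_D$ with leading coefficient $(-1)^{e_2}H_e(N_e-1)$.

These two linear polynomials have different roots. To see that their resultant is nonzero, specialize
$\mu$ to the sum of the evaluations at $N=\lceil D/2\rceil$ distinct points of $\overline{\F}_p\setminus\{1\}$.
For $D$ even take all the points nonzero. Then $H_{000}(N+1)=0$, while $H_{000}(N)$ and $H_{110}(N)$ are
nonzero. For $D$ odd take one of the points to be $0$. Then $H_{100}(N)=0$, while $H_{100}(N-1)$ and
$H_{010}(N)$ are nonzero.

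Next we claim that if $e_3=0$ and $m_e>0$, then $H_e(N_e)^{m_e}$ divides $T_n$. Set $\mu_D$ equal to the
root of $H_e(N_e)$. There is then a nonzero $Q\in E[y]$ of degree less than $N_e$ such that
$\mu(Qw_eg)=0$ whenever $\deg g<N_e$. From \eqref{eq:table} one reads off
$$m_e=n-p(N_e-1)-e_1(p-a)-e_2(p-b).$$
So for $A\in E[x]$ of degree less than $m_e$, the polynomial
$$f=Q(x^p)\,x^{e_1(p-a)}(1-x)^{e_2(p-b)}A$$
has degree less than $n$. For $j<n$ we have
$$\Ca(fx^jw)=Qw_e\cdot\Ca\big(x^{j+(1-e_1)a}(1-x)^{(1-e_2)b}A\big).$$
The argument of $\Ca$ on the right has degree at most $p(N_e+1)-2-d$, so its image has degree less than
$N_e$. Hence $\mu\,\Ca(fx^jw)=0$. The matrix thus has corank at least $m_e$ at this root, which proves
the claim.

If one of the two multiplicities is negative, the other exceeds $u$, and so $T_n=0$.
If both are nonnegative and $u>n$, then again $T_n=0$. In that case some other $m_e$ is negative, since
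otherwise $n=\sum m_eN_e\ge u$. So assume that both are nonnegative and $u\le n$. Then \eqref{eq:lead} gives
\begin{equation}\label{eq:step}
T_n=(-1)^{\binom u2+ub+s_2}\;T_{n'}\prod_{e:\,e_3=0}\left(\frac{H_e(N_e)}{H_e(N_e-1)}\right)^{m_e},
\qquad s_i=\sum_{e:\,e_3=0}m_ee_i .
\end{equation}
The induction hypothesis applies with $(n',D-1,u)$ in place of $(n,D,d)$. For the new data the type
$(e_1,e_2,1-e_3)$ has size $N_e-1+e_3$. It has multiplicity $m_e$, because the first four equations in
\eqref{eq:sums} determine the multiplicities. So $T_n=0$ if some $m_e<0$. If all $m_e\ge0$, it only
remains to show that the sign in \eqref{eq:step} is $K_n/K_{n'}$ mod $p$.

From \eqref{eq:K} and $\Gp(1)=-1$ we get
$$\frac{K_n}{K_{n'}}=(-1)^u\,\frac{\prod_{j=n'+1}^{n}\Gp(j)\,\Gp(a+j)\,\Gp(b+j)\,\Gp(a+b+j)}
{\prod_{j=2n'+1}^{2n}\Gp(a+b+j)} .$$
Note that $a+b+n+n'=p(D+1)$. The arguments in the denominator are therefore congruent to $1-u,\dots,u$, and
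by \eqref{eq:refl} the denominator is $(-1)^{u(u+1)/2}$ mod $p$. In the numerator, replace $j$ by
$n+n'+1-j$ in the last two factors. Mod $p$ they become $\Gp(1-a-j)$ and $\Gp(1-j)$. Using \eqref{eq:refl} again,
$$\frac{K_n}{K_{n'}}\equiv(-1)^{\binom u2+ua+\sigma}\bmod p,\qquad
\sigma=\sum_{j=n'}^{n-1}\left(\left\lfloor \frac jp\right\rfloor+\left\lfloor\frac{a+j}p\right\rfloor\right).$$
By Lemma \ref{lem:blocks} with $i=1,4$, the corresponding sum over $0\le j<n$ has the parity of
$\sum_e m_eN_ee_1$. Subtracting the same statement for $n'$ gives $\sigma\equiv s_1\bmod2$.
Finally $s_1+s_2\equiv uD$ and $a+b+D\equiv d \bmod 2$, so
$$ua+s_1+ub+s_2\equiv ud=u(p-u)\equiv0\bmod2 .$$
The two signs agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $c=1$ and $n\ge p$]
Here $D\ge0$, $k=p$ and $u_i=p-a_i$, and \eqref{eq:tight} holds automatically. So the triple is admissible
exactly when all $m_e\ge0$. Consider the linear map on forms of degree $n$ given by
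$$\mu_{s_1}\cdots\mu_{s_n}\longmapsto\sum_{\pi\in \mathfrak S_n}y_{\pi(1)}^{s_1}\cdots y_{\pi(n)}^{s_n}.$$
By \eqref{eq:heine} it sends $T_n$ to $G$, since $\Ca$ acts on each variable separately.
By \eqref{eq:heine} applied to each block, it sends $\prod_eH_e(N_e)^{m_e}$ to $\Psi$.
Now apply Proposition \ref{prop:hankel}.
\end{proof}

\subsection{Nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
1) The homogeneous part of lowest degree of $\Psi$ is obtained by deleting the factors $1-y_i$ from
\eqref{eq:Psi}. In the lexicographic leading monomial of one of its summands, a block of type $e$ carries
the exponents
$$D-e_2-e_3,\ \dots,\ e_1+2,\ e_1$$
in decreasing order, and the coefficient is $1$. These exponents are at most $D$, and they include every
nonnegative integer below $D$ with the parity of $e_1$. By \eqref{eq:sums}, the exponents of all the
blocks together form a permutation of $\lambda_1,\dots,\lambda_n$.

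The largest such monomial is $y_1^{\lambda_n}\cdots y_n^{\lambda_1}$, so it can occur in a summand only as the
leading monomial. This happens exactly when, for each $s$, the $M_s$ variables with exponent $s$ are
distributed one apiece among the $M_s$ blocks that carry $s$. Its coefficient in $\Psi$ is therefore
$\prod_sM_s!$, and Theorem \ref{thm:main} gives the formula.

2) We may assume the triple is admissible. We have $M_s\le\max(u_1,k-u_1)$, which is less than $p$ unless
$a=0$ and $c=1$. Outside this case $G\ne0$ by 1). Exchanging $a$ and $b$, we are left with
$(a,b,c)=(0,0,1)$. There $u_1=u_2=k$, so $r_1=r_2=r_4$, and \eqref{eq:key} forces $r_4=0$, that is, $k=p$.
All $p$ blocks have $e_1=e_2=0$ and hence the same type. Thus $p!$ divides $\Psi$, and $G=0$.

3) This follows from Theorem \ref{thm:main} and Corollary \ref{cor:small}.
\end{proof}

\section{Appendix: Two classical formulae}

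\subsection{Morris' identity}
See \cite{Morris}, \cite[Chapter 8]{AAR} or \cite{FW}. For nonnegative integers $A,B,c$, the constant term of
$$\prod_{i=1}^n(1-1/x_i)^A(1-x_i)^B\prod_{i\ne j}(1-x_i/x_j)^c$$
equals
$$\prod_{j=0}^{n-1}\frac{(c+jc)!}{c!}\,\frac{(A+B+jc)!}{(A+jc)!\,(B+jc)!}.$$
We use it in the following form. For integers $a'$, $b'\ge0$ and $c\ge1$ put
\begin{equation}\label{eq:R}
R_n(a',b',c)=\frac1{n!}\Res\Big(\Delta(x)^{2c}\prod_{i=1}^nx_i^{a'}(1-x_i)^{b'}\Big)\in\mathbb Q,\qquad R_0=1,
\end{equation}
and let $d'=-2-a'-b'-2(n-1)c$. Suppose that $A=-1-a'-(n-1)c$ and $B=-1-d'-(n-1)c$ are nonnegative.
Then $A+B=b'$, and the residue is $(-1)^{nA+\binom n2c}$ times the constant term above. In the notation of
Lemma \ref{lem:bracket},
\begin{equation}\label{eq:morris}
R_n(a',b',c)=\prod_{j=0}^{n-1}\frac{[c-1+jc]}{[c-1]}\,\frac{[a'+jc]\,[b'+jc]}{[-1-d'-jc]} .
\end{equation}
The numbers $-1-d'-jc$ are the numbers $a'+b'+1+(n-1+j)c$ in reverse order.

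\subsection{Heine's formula}
Over any commutative ring,
\begin{equation}\label{eq:heine}
\sum_{\pi\in \mathfrak S_n}\det\big(x_{\pi(i)}^{\,i+j-2}\big)_{1\le i,j\le n}=\Delta(x)^2 .
\end{equation}
Indeed, removing the factor $x_{\pi(i)}^{i-1}$ from the $i$th row leaves $\operatorname{sgn}(\pi)$ times a
Vandermonde determinant, and the sum over $\pi$ produces a second copy of that determinant.

\end{document}
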